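# Transfinite conglomerability: exact criteria for the integral representation of linear functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassese's theorem represents a conglomerative functional on a directed function space as a finitely additive integral plus a singular term, and gives a sufficient condition for countable additivity. We remove directedness and give necessary and sufficient conditions for the representation to exist, for the singular term to be removable, and for the measure to be countably additive. The conditions come from iterating the conglomerability test through the countable ordinals. They are exact under countability hypotheses that hold for every countable-dimensional space of Borel functions on a Souslin space, and for many larger spaces. Every countable stage of the iteration is needed, no Daniell-type sequential condition can replace it, and the countability hypotheses cannot be dropped.

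## 1. The problem and previous results

Let $\Omega$ be a nonempty set and $H$ a real vector space. Let $T:H\to\mathbb R^\Omega$ and $\phi:H\to\mathbb R$ be linear. Write $\mathbb N=\{1,2,\dots\}$ and
$$L=\{f\in\mathbb R^\Omega:\ |f|\le |Th_1|+\dots+|Th_k|\text{ for some }h_1,\dots,h_k\in H\}.$$
Following Cassese [5], $\phi$ is *conglomerative* if $Th\ge0$ implies $\phi(h)\ge0$, and $T$ is *directed* if every $|Th|$ lies below some $Th'$.

We study representations
$$\phi(h)=F^\perp(Th)+\int Th\,d\mu\qquad(h\in H),\tag{1}$$
where $F^\perp$ is a positive linear functional on $L$ that vanishes on the bounded members of $L$. There are four types.

| Type | $\mu$ | $F^\perp$ |
|---|---|---|
| $\mathrm C$ | finitely additive | allowed |
| $\mathrm I$ | finitely additive | zero |
| $\mathrm C_\sigma$ | countably additive | allowed |
| $\mathrm I_\sigma$ | countably additive | zero |

For types $\mathrm C$ and $\mathrm I$, as in [5], $\mu$ is a $[0,\infty)$-valued additive function on a ring of sets, and $L\subset L^1(\mu)$. Here $f\in L^1(\mu)$ means that an $L^1$-Cauchy sequence of simple functions converges to $f$ in outer measure.

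For the two $\sigma$-types we fix a $\sigma$-algebra $\Sigma$ making every $Th$ measurable. Then $\mu$ is a positive measure on $\Sigma$, possibly infinite, that integrates every $Th$.

The *value* of a representation at $f$ is $F^\perp(f)+\int f\,d\mu$.

### Cassese's theorem

Theorem 1 of [5], which builds on Dubins [10], states that for directed $T$, conglomerability is equivalent to a representation of type $\mathrm C$. It does not decide when $F^\perp$ can be removed. Its part (b) gives a sequential condition for countable additivity that is sufficient but not necessary. That condition already fails for the constants on $\mathbb N$ with $\phi(1)=1$: in its notation, take $h_n=1$ and $f_n=1_{\{n,n+1,\dots\}}$.

The theorem is correct when $1\in L$, but otherwise needs a correction. Let $H$ be the lattice of sequences $h$ for which $\phi(h)=\lim_k kh(k)$ exists in $\mathbb R$, and let $T$ be the inclusion. Then $T$ is directed and $\phi$ is conglomerative. For $g(k)=1/k$ we have $\phi(g\wedge\frac1n)=1$ for all $n$. But (1) would give $\phi(g\wedge\frac1n)=\int (g\wedge\frac1n)\,d\mu\to0$. Lemma 2 below identifies the missing term.

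### Other known results

- For vector lattices there are the Daniell–Stone theorem and its finitely additive counterparts [3, 4]. For Choquet's adapted spaces, positivity alone gives a measure [6].
- Blekherman and Fialkow [11] decide type $\mathrm I_\sigma$ for finite-dimensional spaces containing a strictly positive function. They use a finite iteration, the core variety. Their countable-dimensional version assumes adaptedness.
- Curto, Ghasemi, Infusino and Kuhlmann [7] treat subspaces of any dimension in a commutative algebra. They characterize representability on a prescribed compact spectrum. Their non-compact theorem assumes a positive extension to a dominating function.
- Delbaen [8, 9] represents increasing convex functionals on $C_b(Z)$, with $Z$ Polish, by countably additive measures, assuming continuity from below; see also Nendel [13]. The upper envelope of a functional on a subspace need not have this continuity.
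- The Bauer–Namioka theorem reformulates positive extension problems as the existence of a suitable convex neighbourhood of zero, which must then be found.

To my knowledge, no exact test constructed from $T$ and $\phi$ alone was known for general countable-dimensional $H$, even when $\Omega=\mathbb N$.

## 2. Results

To each type $\tau$ we attach a convex cone $\mathcal R_\tau$ of decreasing sequences $r=(r_n)$ in $L_+$. In the following list, $g$ ranges over $L_+$.

- $\mathcal R_{\mathrm C}$ is generated by the sequences $(g/n)$ and $(g\wedge\frac1n)$.
- $\mathcal R_{\mathrm I}$ is generated by $\mathcal R_{\mathrm C}$ and the sequences $((g-n)^+)$.
- $\mathcal R_{\mathrm C_\sigma}$ is generated by $\mathcal R_{\mathrm C}$ and all sequences of bounded members of $L$ decreasing pointwise to $0$.
- $\mathcal R_{\mathrm I_\sigma}$ consists of all sequences in $L$ decreasing pointwise to $0$.

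Define $p_\alpha:L\to[-\infty,\infty]$ for $\alpha\le\omega_1$, with $\inf\varnothing=\infty$, by
$$p_0(f)=\inf\{\phi(h):Th\ge f\},\qquad p_{\alpha+1}(f)=\inf_{r\in\mathcal R_\tau}\ \sup_n\,p_\alpha(f-r_n),$$
and $p_\lambda=\inf_{\alpha<\lambda}p_\alpha$ at limit ordinals.

**Definition.** $\phi$ *passes stage $\alpha$* for type $\tau$ if $p_\alpha(0)\ge0$. It is *completely $\tau$-conglomerative* if it passes every countable stage.

Stage $0$ is exactly conglomerability. For type $\mathrm I_\sigma$, stage $1$ is a form of Fatou's lemma: if $Th_n\ge-r_n$ and $r_n\downarrow0$ in $L$, then $\liminf\phi(h_n)\ge0$.

We use three hypotheses, none of which involves $\phi$.

- **(D)** There are $g_1,g_2,\ldots\in L_+$ such that every $g\in L_+$ lies below some $g_j$.
- **(D′)** There are $g_1,g_2,\ldots\in L_+$ such that every $g\in L_+$ satisfies $g\le Th+g_j$ and $g\wedge1\le g_j$ for some $h$ and $j$.
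- **(P)** There are a Polish space $Z$ and a measurable surjection $\pi:Z\to(\Omega,\Sigma)$ such that every $Th\circ\pi$ is continuous.

Condition (D) holds whenever $\dim H\le\aleph_0$. Condition (D′) follows from (D). It also holds in any dimension if $T$ is directed and $1\in L$.

Condition (P) holds if $\Omega$ is a Souslin space with its Borel sets and $T[H]$ is spanned by continuous functions together with countably many Borel functions. Indeed, countably many Borel functions on a Polish space become continuous in a finer Polish topology with the same Borel sets [12, 13.11].

**Theorem 1 (representation).** *Let $\tau$ be any of the four types. The map $T$ need not be directed.*

*(a) If $\phi$ has a representation of type $\tau$, it is completely $\tau$-conglomerative.*

*(b) Assume (D′) for types $\mathrm C,\mathrm C_\sigma$, and (D) for types $\mathrm I,\mathrm I_\sigma$. For the $\sigma$-types assume also (P). Then $\phi$ has a representation of type $\tau$ if and only if it is completely $\tau$-conglomerative. In that case*
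$$p_{\omega_1}(f)=\sup\Big\{F^\perp(f)+\int f\,d\mu:\ (F^\perp,\mu)\text{ is a representation of type }\tau\Big\}\tag{2}$$
*for all $f\in L$, with $f$ required to be $\Sigma$-measurable for the $\sigma$-types.*

*(c) For arbitrary $H$ and $T$, $\phi$ is completely $\tau$-conglomerative if and only if its restriction to each subspace of dimension at most $\aleph_0$ has a representation of type $\tau$. For the $\sigma$-types, assume here that $(\Omega,\Sigma)$ is a Souslin space with its Borel sets.*

This contains Cassese's equivalence. Suppose $T$ is directed, $1\in L$, and $\phi$ is conglomerative. Then $p_0$ is finite, and each $r\in\mathcal R_{\mathrm C}$ satisfies $r_n\le g/n$ for some $g\in L_+$. Hence $p_0(f)\le p_0(f-r_n)+p_0(g)/n$, so the iteration for type $\mathrm C$ is constant.

To require that $\mu$ be a probability, apply Theorem 1 to the maps $(c,h)\mapsto c+Th$ and $(c,h)\mapsto c+\phi(h)$ on $\mathbb R\times H$.

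Theorem 1 also answers the countably additive form of the Bayesian question motivating [5]. Let $m$ and $Q_\theta$ be probabilities on a $\sigma$-algebra generated by a countable algebra, with $Q_\theta$ Borel in a Souslin parameter $\theta$. On the simple functions of that algebra put $\phi(h)=\int h\,dm$ and $Th(\theta)=\int h\,dQ_\theta$. Then $m$ is a mixture of the $Q_\theta$ under a countably additive prior exactly when $\phi$ is completely $\mathrm I_\sigma$-conglomerative.

The next result determines, without any countability hypothesis, the directed maps for which the singular term can always be omitted.

**Theorem 2.** *For directed $T$, the following are equivalent.*

1. *Every conglomerative functional has a representation of type $\mathrm I$.*
2. *Every conglomerative functional passes stage $1$ for type $\mathrm I$.*
3. *If $\psi$ is conglomerative and $\inf\{\psi(h):Th\ge1_A\}=0$ whenever $1_A\in L$, then $\psi=0$.*

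For an individual functional there is no such shortcut.

**Theorem 3 (every stage is needed).** *Fix a type $\tau$.*

*(a) For every $\alpha<\omega_1$ there is an example with $\Omega$ countable, $\dim H=\aleph_0$ and $1\in L$ that passes stage $\alpha$ and fails stage $\alpha+1$. If $\tau\ne\mathrm C$, then $T$ can be directed. For the $\sigma$-types, $T[H]$ can consist of bounded functions and contain the constants.*

*(b) Fix a countably infinite $\Omega$ with $\Sigma=2^\Omega$, and a space $H$ with a countably infinite basis. The pairs $(T,\phi)$ then form the Polish space $(\mathbb R^\Omega\times\mathbb R)^{\mathbb N}$. The set of pairs having a representation of type $\tau$ is not coanalytic.*

Consider any condition of the form "for all sequences $(h_n)$ in $H$ and $(f_n)$ in $\mathbb R^\Omega$, a given Borel relation between $T,\phi,(h_n),(f_n)$ holds". It defines a coanalytic set, so by (b) it cannot characterize representability. This excludes the monotone convergence, dominated convergence and Fatou conditions, and every variant of this form.

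Recall that $\kappa$ is *$\omega_1$-strongly compact* if every proper $\kappa$-complete filter extends to a countably complete ultrafilter [2].

**Theorem 4 (countability is needed).**

*(a) In Theorem 1(b), one cannot omit (D′) for type $\mathrm C$, or (P) for the $\sigma$-types. One cannot omit (D) for type $\mathrm I$, even if $T$ is directed and $1\in T[H]$.*

*(b) Let $\kappa$ be a regular uncountable cardinal and $\tau\in\{\mathrm C,\mathrm I\}$. Then $\kappa$ is $\omega_1$-strongly compact if and only if, for all $(\Omega,H,T,\phi)$, representability of type $\tau$ on every subspace of dimension less than $\kappa$ implies representability of type $\tau$ on $H$.*

**Origin of the methods.** Iterating a sequential closure goes back to Banach, and well-founded trees are a standard source of long iterations. See [14] for weak* derived sets and [1] for order adherence. Lemma 3 meets countably many requirements in turn, as in the Rasiowa–Sikorski lemma. Together with Lemma 4, it gives a version of Delbaen's theorem for unbounded functions and extended-valued sublinear functionals.

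## 3. Preliminaries and necessity

Call an extended-valued functional $p$ *sublinear* if its strict epigraph $\{(f,b):p(f)<b\}$, with $b$ real, is closed under addition and multiplication by positive scalars.

**Lemma 1.** *Each $p_\alpha$ is increasing and sublinear, and $p_\alpha(0)\in\{0,-\infty\}$. The $p_\alpha$ decrease with $\alpha$. The functional $p=p_{\omega_1}$ satisfies*
$$p(f)=\sup_n p(f-r_n)\qquad(f\in L,\ r\in\mathcal R_\tau).\tag{3}$$

*Proof.* The first assertions follow by induction, since $p_0(0)\le0$ and $\mathcal R_\tau$ is a convex cone containing $0$.

A nonincreasing $\omega_1$-sequence in $[-\infty,\infty]$ is eventually constant. So, given $f$ and $r$, there is one $\alpha<\omega_1$ with $p_\alpha(f-r_n)=p(f-r_n)$ for all $n$. Then
$$p(f)\le p_{\alpha+1}(f)\le\sup_n p(f-r_n)\le p(f).\qquad\square$$

**Lemma 2.** *Let $F$ be a positive linear functional on $L$. Put $\mu_F(A)=F(1_A)$ on the ring $\{A:1_A\in L\}$. Then $L\subset L^1(\mu_F)$, and for $g\in L_+$,*
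$$F(g)=\lim_nF(g\wedge\tfrac1n)+\int g\,d\mu_F+\lim_nF((g-n)^+).\tag{4}$$
*For $\tau\in\{\mathrm C,\mathrm I\}$, the value functionals of the representations of type $\tau$ are exactly the positive linear $F$ such that $F\circ T=\phi$ and $F(r_n)\to0$ for all $r\in\mathcal R_\tau$.*

*Proof.* The functions
$$g^{(n)}=g-g\wedge\tfrac1n-(g-n)^+=(g\wedge n-\tfrac1n)^+$$
increase with $n$. Each is bounded and vanishes outside $A_n=\{g>1/n\}$, all of whose subsets belong to the ring. Choose simple functions $s_n$ with
$$0\le g^{(n)}-s_n\le\frac{1_{A_n}}{n(1+\mu_F(A_n))}.$$
The numbers $F(g^{(n)})$ increase and are bounded by $F(g)$, so $(s_n)$ is $L^1$-Cauchy. Also $\{|g-s_n|>2/n\}\subset\{g>n\}$, a set of measure at most $F(g)/n$. Thus $g$ is integrable and $\int g\,d\mu_F=\lim F(g^{(n)})$, which is (4).

Suppose $F\circ T=\phi$ and $F(r_n)\to0$ for all $r\in\mathcal R_\tau$. By (4), $F^\perp=F-\int\cdot\,d\mu_F$ is positive and vanishes on bounded functions. It is zero if $\tau=\mathrm I$.

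Conversely, for any finitely additive $\mu$ and integrable $g\ge0$, the integrals of $g\wedge\frac1n$ and $(g-n)^+$ tend to $0$. This is clear for simple $g$. It follows in general by $L^1$ approximation, because both truncations are $1$-Lipschitz. Hence every value functional has the stated properties. $\square$

We shall use Kantorovich's theorem: a positive linear functional on a majorizing subspace extends positively to the whole space. With Lemma 2, it shows that Cassese's equivalence holds for every directed $T$ if $F^\perp$ is only required to vanish on the indicators in $L$.

**Proof of Theorem 1(a).** It suffices to find an increasing $q:L\to\mathbb R$ with $q\circ T=\phi$ and $q(f)=\sup_nq(f-r_n)$ for all $f\in L$ and $r\in\mathcal R_\tau$. Induction then gives $q\le p_\alpha$ for all $\alpha$, so $p_\alpha(0)\ge q(0)=0$.

For types $\mathrm C$ and $\mathrm I$, take the value functional and use Lemma 2.

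For the $\sigma$-types take $q(f)=F^\perp(f)+\int^*f\,d\mu$, where the upper integral is the infimum of the integrals of integrable majorants. It is finite on $L$. It is continuous along increasing sequences with limit in $L$, by Fatou's lemma applied to nearly optimal majorants. Finally, $F^\perp(r_n)\to0$ for $r\in\mathcal R_\tau$. $\square$

## 4. Sufficiency

**Lemma 3.** *Let $E$ be a vector lattice, and let $p:E\to[-\infty,\infty]$ be increasing and sublinear with $p(0)=0$. Let $r^1,r^2,\dots$ be decreasing sequences in $E_+$ such that:*

*(i) $p(u)=\sup_np(u-r^j_n)$ for all $u$ and $j$;*

*(ii) for every $u$ there is $j$ with $p(u-nr_n^j)<\infty$ for all $n$.*

*Then, for every $f\in E$ and real $a<p(f)$, there is a positive linear $F\le p$ with $F(f)\ge a$ and $\lim_nF(r^j_n)=0$ for every $j$.*

*Proof.* Let $j_1,j_2,\dots$ list each positive integer infinitely often. By (i), we can choose $n_1,n_2,\dots$ successively so that
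$$p(f-s_k)>a,\qquad\text{where }s_k=\sum_{i\le k}r^{j_i}_{n_i}.$$
The set
$$W=\{(u,b)\in E\times\mathbb R:\ p(u-s_k)<b\text{ for some }k\}$$
is an increasing union of convex sets. It contains the strict epigraph of $p$ and omits $(f,a)$.

We claim that $(0,1)$ is an algebraic interior point of $W$. Given $(u,b)$, condition (ii) supplies $k$, $t>0$ and a real $M$ with $p(u-ts_k)<M$. For all sufficiently small $\varepsilon\in(0,1/t]$,
$$p(\varepsilon u-s_k)\le p(\varepsilon(u-ts_k))<\varepsilon M<1+\varepsilon b.$$
This proves the claim.

The algebraic separation theorem now gives a linear functional $G$ on $E$ and a real $c$ such that
$$G(u)-cb\le G(f)-ca\quad\text{on }W,\qquad -c<G(f)-ca.\tag{5}$$
The strict epigraph is a cone, so $G(u)\le cb$ whenever $p(u)<b$. In particular, $c\ge0$ and $G$ is positive.

Since $(s_k,b)\in W$ for every $b>0$, we get
$$0\le\sum_{i=1}^\infty G(r^{j_i}_{n_i})\le G(f)-ca.$$
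Every $j$ occurs infinitely often and each $r^j$ decreases. Hence $\lim_nG(r^j_n)=0$ for every $j$.

If $c>0$, take $F=G/c$. For $f=0$ and $a=-1$, the strict inequality in (5) forces $c>0$. So there is at least one positive linear $F_0\le p$ with the required limits.

If $c=0$, then $G(f)>0$ by (5), and $G\le0$ on $\{p<\infty\}$. Take $F=F_0+tG$ with $t$ large. $\square$

**Lemma 4.** *Let $(Z,d)$ be a complete metric space with a dense sequence $(z_i)$, and put $d_n(z)=1\wedge\min_{i\le n}d(z,z_i)$. Let $J$ be a positive linear functional on $C_b(Z)$ with $J(d_n)\to0$. Then $J(v_k)\to0$ whenever $v_k\in C_b(Z)$ and $v_k\downarrow0$ pointwise.*

*Proof.* Represent $J$ by a Radon measure $m$ on the Stone–Čech compactification $\beta Z$. The continuous extensions of the $d_n$ decrease to $0$ at $m$-almost every point $\xi$.

Take an ultrafilter on $Z$ converging to such a $\xi$. For each $\varepsilon\in(0,1)$ it contains some set $\{d_n<\varepsilon\}$, hence a ball of radius $\varepsilon$. It is therefore Cauchy, so $\xi\in Z$. Thus the extensions of the $v_k$ decrease to $0$ almost everywhere, and dominated convergence applies. $\square$

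**Proof of Theorem 1(b).** Let $p=p_{\omega_1}$ and assume $p(0)=0$. The proof of (a) gives "$\ge$" in (2). Fix $f$ as in (2) and a real $a<p(f)$. We construct a representation whose value at $f$ is at least $a$. The case $f=0$ gives existence.

Enlarging the $g_j$, we may assume that each is a finite sum of functions $|Th|$. Put
$$\rho_n(g)=\begin{cases}g/n+g\wedge\frac1n&\text{for types }\mathrm C,\mathrm C_\sigma,\\[2pt] g/n+g\wedge\frac1n+(g-n)^+&\text{for types }\mathrm I,\mathrm I_\sigma.\end{cases}$$

*Finitely additive types.* Apply Lemma 3 with $E=L$ and $r^j_n=\rho_n(g_j)$. Condition (i) is (3). For (ii), if $|u|\le Th+g_j$, then $p(u-nr^j_n)\le\phi(h)$.

The resulting $F$ satisfies $F\circ T=\phi$, because $p(\pm Th)\le\pm\phi(h)$. If $g\wedge1\le g_j$, then $F(g\wedge\frac1n)\le F(g_j\wedge\frac1n)\to0$. For type $\mathrm I$, condition (D) similarly gives $F((g-n)^+)\to0$. Lemma 2 provides the representation.

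*Countably additive types.* Take $Z$ and $\pi$ from (P). Refine the Polish topology, keeping its Borel sets, so that $f\circ\pi$ is continuous. Choose a complete metric and functions $d_n$ as in Lemma 4.

**Step 1: a linear functional on $Z$.** Let $E$ be the lattice of continuous $u:Z\to\mathbb R$ with $|u|\le g\circ\pi$ for some $g\in L$. For $u\in E$ define
$$u^\sharp(x)=\sup_{\pi(z)=x}u(z),\qquad\tilde p(u)=p(u^\sharp).$$
Then $u^\sharp\in L$, and $\tilde p$ is increasing and sublinear, with $\tilde p(0)=0$ and $\tilde p(f\circ\pi)=p(f)$. Set
$$G_j=g_j\circ\pi,\qquad r^j_n=\rho_n(G_j)+(G_j\wedge1)d_n.$$
We have
$$(u-r^j_n)^\sharp=u^\sharp-\rho_n(g_j)-b_n,\qquad b_n=u^\sharp-\big(u-(G_j\wedge1)d_n\big)^\sharp.$$
Here $0\le b_n\le g_j\wedge1$, and $b_n\downarrow0$ because suprema commute with increasing limits. So (3) gives condition (i) of Lemma 3. Condition (ii) follows as before.

We obtain a positive linear $F$ on $E$ with
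$$F(Th\circ\pi)=\phi(h),\qquad F(f\circ\pi)\ge a,\qquad\lim_nF(r^j_n)=0.$$

**Step 2: the Daniell property.** Let $E_b$ be the lattice of bounded members of $E$. Suppose $u_k\downarrow0$ in $E_b$; by scaling, assume $u_1\le1$. By (D′), $u_1\le b:=G_j\wedge1$ for some $j$. Lemma 4 applies to $J(v)=F(bv)$. For each $n$,
$$u_k\le b\,\frac{u_k}{b\vee\frac1n}+G_j\wedge\tfrac1n.$$
Hence $\lim_kF(u_k)\le F(G_j\wedge\frac1n)$. Letting $n\to\infty$ gives $F(u_k)\to0$.

**Step 3: the measure.** The lattice $E_b$ is closed under $u\mapsto u\wedge1$. By the Daniell–Stone theorem, $F$ agrees on $E_b$ with integration against a measure $\nu$ on $\sigma(E_b)$.

All members of $E$ vanish outside the open set $Z_0=\bigcup_j\{G_j>0\}$. Every open $O\subset Z_0$ belongs to $\sigma(E_b)$, since
$$O=\bigcup_j\{G_j\wedge1\wedge\operatorname{dist}(\cdot,Z\setminus O)>0\}.$$
Replacing $\nu$ by $B\mapsto\nu(B\cap Z_0)$, we may therefore regard it as a Borel measure on $Z$. For $u\in E_+$, monotone convergence gives
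$$F(u)-\int u\,d\nu=\lim_nF((u-n)^+)\ge0.\tag{6}$$
Let $\mu$ be the image of $\nu$ under $\pi$. For type $\mathrm I_\sigma$, (D) makes the limit in (6) zero, and $\mu$ is the required measure.

For type $\mathrm C_\sigma$, let $L_0$ consist of the $\Sigma$-measurable $v\in L$ with $v\circ\pi$ continuous. This space contains $f$ and $T[H]$, and it majorizes $L$. By (6),
$$F^\perp(v)=F(v\circ\pi)-\int v\,d\mu$$
is positive on $L_0$ and vanishes on its bounded members. Extend it positively to $L$. Every bounded member of $L$ is dominated in modulus by a bounded member of $L_0$, so the extension vanishes on it. This gives the required representation. $\square$

**Proof of Theorem 1(c).** Use a superscript $K$ for the objects built from a subspace $K\subset H$. Enlarging $K$ enlarges $L^K$ and $\mathcal R_\tau^K$ and lowers each $p^K_\alpha$. So complete conglomerability passes to subspaces, and (b) gives one implication.

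For the converse we prove the following by induction on $\alpha$:

> If $p_\alpha(f)<b$, there is a subspace $K$ with $\dim K\le\aleph_0$, $f\in L^K$ and $p_\alpha^K(f)<b$.

This is clear at $0$ and at limits. If $p_{\alpha+1}(f)<b$, choose $r\in\mathcal R_\tau$ and $b'<b$ with $p_\alpha(f-r_n)<b'$ for all $n$. The induction hypothesis gives a subspace $K_n$ for each of these inequalities. Finitely many further vectors ensure $f\in L^K$ and $r\in\mathcal R^K_\tau$. The span $K$ of these vectors and all the $K_n$ works.

Thus failure at any stage occurs on a subspace of countable dimension. By (a), that restriction has no representation. This implication uses no assumption on $(\Omega,\Sigma)$. $\square$

## 5. Proof of Theorem 2

$1\Rightarrow2$ follows from Theorem 1(a).

$2\Rightarrow3$. Let $\psi$ be as in statement 3, and form $p_0,p_1$ from $\psi$. Suppose $g=Th\ge0$, and put $r_n=g\wedge\frac1n+(g-n)^+$. Since $g-r_n\le n1_{\{g>1/n\}}$, we have $p_0(-r_n)\le-\psi(h)$. Hence $0\le p_1(0)\le-\psi(h)$, so $\psi(h)=0$. By directedness such $h$ span $H$.

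$3\Rightarrow1$. Let $\phi$ be conglomerative. Let $\mathcal P$ be the set of positive linear $G$ on $L$ such that $\phi-G\circ T$ is conglomerative and $G(r_n)\to0$ for all $r\in\mathcal R_{\mathrm I}$. It contains $0$. Order it by values on $L_+$.

If $0\le g\le Th$, then $G(g)\le\phi(h)$ for all $G\in\mathcal P$. So every nonempty chain has a pointwise limit $G$. For each $G'$ in the chain,
$$G(r_n)\le G'(r_n)+(G-G')(r_1),$$
and it follows that $G\in\mathcal P$. By Zorn's lemma, $\mathcal P$ has a maximal element $G$.

Put $\psi=\phi-G\circ T$ and $q(f)=\inf\{\psi(h):Th\ge f\}$. The functional $q$ is finite and sublinear. Suppose $q(1_A)>0$ for some $1_A\in L$. Hahn–Banach gives a linear $F\le q$ with $F(1_A)>0$. This $F$ is positive and $F\circ T=\psi$. By Lemma 2, $G+\int\cdot\,d\mu_F$ lies in $\mathcal P$ and strictly exceeds $G$, a contradiction.

Statement 3 therefore gives $\psi=0$. By Lemma 2, $G$ yields a representation of type $\mathrm I$. $\square$

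## 6. Proof of Theorem 3

### The examples

Let $X=\mathbb N^{<\mathbb N}\cup\{*\}$. For a finite sequence $s$, write $|s|$ for its length and $s|i$ for its initial segment of length $i$. Put $w(s)=1+\sum_is_i$ and $w(*)=1$. The sets $B_n=\{w\le n\}$ are finite and closed under initial segments. Let $w_m$ equal $w$ on sequences of length at most $m$, and $0$ elsewhere.

Let $S\subset\mathbb N^{<\mathbb N}$ be a tree containing $\varnothing$. For $s\in\mathbb N^{<\mathbb N}$, let $\operatorname{ch}(s)$ be the set of immediate extensions of $s$ that lie in $S$, and put
$$v_s=1_{\{s\}}-2\cdot1_{\operatorname{ch}(s)}.$$
In each model below, $H$ is the free vector space on the listed generators, and $T$ sends each generator to the function it names.

- **Model 1, for the $\sigma$-types.** Here $\Omega=X$. The generators are $1$, $1_{\{\varnothing\}}$ and the $v_s$, with $\phi$-values $1$, $\frac12$ and $0$ respectively.
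- **Model 2, for type $\mathrm I$.** Multiply every function in Model 1 by $w$, keeping the $\phi$-values.
- **Model 3, for type $\mathrm C$.** Here $\Omega=X\times\{\pm1\}$. Use the generators of Model 1 together with the functions $(x,\epsilon)\mapsto\epsilon w_m(x)$, which have $\phi$-value $0$.

Models 1 and 2 are directed, and $1\in L$ in all three.

If $S$ has an infinite branch $b$, then $\sum_{i\ge0}2^{-i-1}\delta_{b|i}$ represents $\phi$ in Model 1. For Model 2, divide this measure by $w$. For Model 3, take its product with the uniform measure on the signs. These measures integrate all of $L$ and give representations of every type.

Now suppose $S$ has no infinite branch, and let
$$\operatorname{rk}(s)=\sup\{\operatorname{rk}(t)+1:t\in\operatorname{ch}(s)\}\qquad(s\in S).$$

### Failure of the test

**Claim 1.** *If $\operatorname{rk}(\varnothing)<\omega\cdot\alpha$, then $\phi$ fails stage $\alpha$.*

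Consider Models 1 and 3 first. We show by induction on $\alpha$ that, for $s\in S$,
$$\operatorname{rk}(s)<\omega\cdot\alpha\quad\Longrightarrow\quad p_\alpha(1_{\{s\}})\le0.\tag{7}$$
The case $\alpha=0$ is vacuous, and limits are immediate.

For the successor step, suppose $\operatorname{rk}(s)<\omega\cdot\alpha+k$ with $k\in\mathbb N$. Let $A_j$ be the set of extensions of $s$ in $S$ of length $|s|+j$. Every member of $A_k$ has rank below $\omega\cdot\alpha$. Put
$$u_n=\sum_{j=0}^{k-1}2^j\sum_{t\in A_j\cap B_n}v_t,\qquad e_n=2^k\,1_{\{t:\ |t|\le|s|+k,\ w(t)>n\}}.$$
On $B_n$ the sum telescopes to $1_{\{s\}}-2^k1_{A_k}$. Outside $B_n$ it is at least $-2^k$, and it vanishes except on $A_1\cup\dots\cup A_k$. Therefore
$$1_{\{s\}}-e_n\le u_n+2^k1_{A_k\cap B_n}.\tag{8}$$
We have $p_0(u_n)\le0$, and $A_k\cap B_n$ is finite. The induction hypothesis thus gives $p_\alpha(1_{\{s\}}-e_n)\le0$.

In Model 1, $(e_n)$ is bounded and decreases to $0$. In Model 3, $e_n\le2^kw_{|s|+k}/n$. In both cases $p_{\alpha+1}(1_{\{s\}})\le0$, proving (7).

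For Model 2, replace $1_{\{s\}}$ by $w1_{\{s\}}$ in (7), multiply (8) by $w$, and use $we_n\le2^k(2w-n)^+$.

In every model $p_0(-1_{\{\varnothing\}})\le-\frac12$, since $w(\varnothing)=1$. So (7) at the root gives $p_\alpha(0)<0$. This proves Claim 1.

### Survival of the test

**Claim 2.** *Suppose every nonterminal node of $S$ has infinitely many children. If $\operatorname{rk}(\varnothing)\ge\max(1,\omega\cdot\alpha)$, then $\phi$ passes stage $\alpha$ for every type.*

It suffices to treat $\mathrm I_\sigma$, whose cone $\mathcal R_\tau$ is the largest. For that type, multiplication by $w$ identifies Models 1 and 2. So we consider only Models 1 and 3.

Let $\bar f=f$ in Model 1, and let $\bar f$ be the average of $f$ over the two signs in Model 3. Let $N_s(f)$ be the supremum of $|\bar f|$ over $*$ and all proper extensions of $s$. When it is finite, put
$$\Lambda_s(f)=\sum_{i=0}^{|s|}2^{-i-1}\bar f(s|i)-2^{-|s|-1}N_s(f).$$
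If $t$ extends $s$, then $\Lambda_t(f)\ge\Lambda_s(f)$. We prove by induction on $\alpha$ that
$$s\in S,\quad\operatorname{rk}(s)\ge\max(1,\omega\cdot\alpha),\quad N_s(f)<\infty\quad\Longrightarrow\quad p_\alpha(f)\ge\Lambda_s(f).\tag{9}$$

For $\alpha=0$, take a free ultrafilter $\mathcal U$ on $\operatorname{ch}(s)$. For bounded $u$ on $X$ put
$$J(u)=\sum_{i=0}^{|s|}2^{-i-1}u(s|i)+2^{-|s|-2}\Big(u(*)+\lim_{\mathcal U}u\Big).$$
Then $J(1)=1$. If $t$ is an initial segment of $s$, then $J(1_{\{t\}})=2^{-|t|-1}$ and $J(1_{\operatorname{ch}(t)})=2^{-|t|-2}$. For other $t$, both values are zero. Hence $J(\overline{Th})=\phi(h)$ for all $h$. So $Th\ge f$ implies $\phi(h)\ge\Lambda_s(f)$.

Limits are immediate. For the successor step, let $\operatorname{rk}(s)\ge\omega\cdot\alpha+\omega$, and let $r_n\downarrow0$ in $L$. There are $c$ and $m$ with $r_1\le c(1+w_m)$. Hence $N_t(r_n)\le c$ for all $n$ whenever $|t|\ge m$.

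The node $s$ has arbitrarily long extensions $t\in S$ of rank at least $\omega\cdot\alpha+1$. For such $t$ with $|t|\ge m$, the induction hypothesis gives
$$p_\alpha(f-r_n)\ge\Lambda_s(f)-\sum_{i=0}^{|t|}2^{-i-1}\bar r_n(t|i)-2^{-|t|-1}c.$$
Let $n\to\infty$, and then $|t|\to\infty$. We get $\sup_np_\alpha(f-r_n)\ge\Lambda_s(f)$. This proves (9), and $f=0$ gives Claim 2.

### Conclusion

Every countable ordinal $\gamma$ is the rank of a tree in which nonterminal nodes have infinitely many children. To build one, attach to a root countably infinitely many copies of such a tree of each rank below $\gamma$. Taking $\gamma=\omega\cdot\alpha+1$, Claims 1 and 2 prove (a).

In each model, $\Omega$ and the basis of $H$ do not depend on $S$, and $S\mapsto(T,\phi)$ is continuous. By the branch construction, Claim 1 and Theorem 1(a), a representation exists exactly when $S$ has an infinite branch. The set of such trees is complete analytic, and hence not coanalytic [12, 27.1]. This proves (b). $\square$

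## 7. Proof of Theorem 4

### Part (b)

Suppose $\kappa$ is $\omega_1$-strongly compact. Suppose each subspace $K$ of dimension below $\kappa$ has a representation of type $\tau$, with value functional $F_K$.

On the set of these subspaces, the sets $\{K:K\supset K_0\}$ with $\dim K_0<\kappa$ generate a proper filter. It is $\kappa$-complete because $\kappa$ is regular. Extend it to a countably complete ultrafilter.

For $f\in L$, the number $F_K(f)$ is defined for almost every $K$. By countable completeness it is almost everywhere constant; call that constant $F(f)$. Then $F$ is positive and linear, and $F\circ T=\phi$. Given $r\in\mathcal R_\tau$, a single $K$ satisfies $r\in\mathcal R^K_\tau$ and $F(r_n)=F_K(r_n)$ for all $n$. So $F(r_n)\to0$, and Lemma 2 gives a representation.

Conversely, assume the stated implication, and let $\mathcal F$ be a proper $\kappa$-complete filter on a set $Y$. On $\Omega=Y\times\{\pm1\}$, let $H$ consist of the functions $u(y)+\epsilon v(y)$, where $v$ is arbitrary and $u$ is constant on a member of $\mathcal F$. Let $\phi$ return that constant, and let $T$ be the inclusion. Then $L=\mathbb R^\Omega$.

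By $\kappa$-completeness, each subspace of dimension below $\kappa$ is represented by $\frac12(\delta_{(y,1)}+\delta_{(y,-1)})$ for some $y$. Hence $\phi$ has a representation. Its value functional restricts to a positive linear $F$ on $\mathbb R^Y$. The finitely additive probability $m(A)=F(1_A)$ equals $1$ on $\mathcal F$.

There is no infinite disjoint sequence $(A_n)$ with all $m(A_n)>0$, since $F(\sum_n1_{A_n}/m(A_n))$ would exceed every integer. So $m$ has an atom $A$, and
$$\mathcal U=\{B:m(A\cap B)=m(A)\}$$
is an ultrafilter extending $\mathcal F$. If sets $B_n\in\mathcal U$ decreased to $\varnothing$, then $\sum_n1_{B_n}$ would be real-valued with $F$-value at least $Nm(A)$ for every $N$. This is impossible, so $\mathcal U$ is countably complete.

### Part (a)

We use Ulam's theorem [15]: no countably additive probability on all subsets of $\omega_1$ vanishes on singletons.

In each example below, every restriction of countable dimension is represented by a countably supported probability. By the proof of Theorem 1(c), the example is therefore completely conglomerative for all four types.

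*Omitting (D′).* Use the preceding construction with the co-countable filter on $\omega_1$. A representation of type $\mathrm C$ would produce a countably complete free ultrafilter on $\omega_1$, contradicting Ulam's theorem.

*Omitting (P).* On $[0,1]$ with its Borel sets, let $H$ be spanned by $1$ and the indicators of meagre Borel sets. Give them $\phi$-values $1$ and $0$ respectively, and let $T$ be the inclusion. Condition (D) holds. By Baire's theorem, point masses represent all restrictions of countable dimension.

All functions here are bounded, so a representation of either $\sigma$-type would be a Borel probability vanishing on meagre sets. None exists. It would vanish on the rationals, so some dense open set would have measure below $1$, and its meagre complement would have positive measure.

*Omitting (D), with $T$ directed.* Let $P=\mathbb N^{\omega_1}$ and $\Omega=\omega_1\times(\mathbb N\cup\{0\})^P$, with coordinates $x$ and $(y_a)_{a\in P}$. Take the free vector space on the generators
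$$1,\qquad y_a,\qquad1_{\{x=\xi\}},\qquad n1_{\{y_a=n\}}-1_{\{a(x)=n\}}\qquad(a\in P,\ \xi<\omega_1,\ n\in\mathbb N),$$
with $\phi$-values $1,1,0,0$. Each generator is bounded or nonnegative, and $1$ is a generator. So $T$ is directed.

Given countably many generators, choose $\xi$ such that $1_{\{x=\xi\}}$ is not among them. With $U$ uniform on $(0,1)$, put $x=\xi$ and $y_a=a(\xi)1_{\{U\le1/a(\xi)\}}$. The law of this point is countably supported and represents those generators.

Suppose $F$ were the value functional of a representation of type $\mathrm I$, and put $m(A)=F(1_{\{x\in A\}})$. Since $y_a1_{\{y_a>n\}}\le(2y_a-n)^+$, Lemma 2 gives
$$1=F(y_a)=\sum_nF(n1_{\{y_a=n\}})=\sum_nm(a^{-1}\{n\})\qquad(a\in P).$$
So $m$ is a countably additive probability on all subsets of $\omega_1$. It vanishes on singletons, contradicting Ulam's theorem. $\square$
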